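\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\wti}{\widetilde}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AC}{AC}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
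\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Boundary Data Maps and Inverse Uniqueness]{Boundary Data Maps and
Inverse Uniqueness for Sturm--Liouville Operators on a Finite Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of a regular three-coefficient Sturm--Liouville operator is
encoded in the boundary data map of a pair of self-adjoint boundary conditions,
separated or not. For relatively prime extensions, with neither the interval nor
the boundary conditions known, the map determines the differential expression up
to Liouville transforms, apart from an explicit one-parameter ambiguity in the
presence of a reflection symmetry. If the resolvent difference has rank one and
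the boundary matrices are known, the only further ambiguity is a point interaction
at the midpoint. Neither ambiguity occurs for Schr\"odinger operators. We also
prove a conjecture of Clark, Gesztesy, Nichols, and Zinchenko.

In addition, we find all families of self-adjoint boundary conditions whose spectra
determine the potential of a Schr\"odinger operator. In particular, the determinant
of a boundary data map, or the spectral shift function, determines the potential
only in the classical case of Borg.
\end{abstract}

\maketitle

{\scriptsize \tableofcontents}

\section{Introduction} \label{s1}

The subject of this paper is the converse of Krein's resolvent formula for regular
Sturm--Liouville operators. Clark, Gesztesy, Nichols, and Zinchenko \cite{CGNZ}
associate a $2\times2$ boundary data map $\La=\La_{A,B}^{A',B'}(\cdot)$ with any two
self-adjoint realizations $H_{A,B}$, $H_{A',B'}$ of a differential expression
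$\tau$ with coefficients $p,q,r$. Their principal results express the resolvent
difference through $\La$ \cite[Theorem 4.9]{CGNZ}, and the symmetrized perturbation
determinant, the trace of the resolvent difference, and the spectral shift function
through $\det(\La)$ \cite[Theorems 5.1, 5.4, 5.5]{CGNZ}. In the opposite direction,
\cite[Theorem 7.1]{CGNZ} recovers the operator from $\La$ when $p=r=1$, the
boundary conditions are separated, and $(A',B')$ is chosen in one particular way.
It is conjectured there that a suitable boundary data map has this property for
general boundary conditions. We prove the conjecture, and we treat the inverse
problem for all $p,q,r$ and all pairs of self-adjoint boundary conditions.
The strongest conceivable statement, that every nonconstant $\La$ determines $\tau$
up to Liouville transforms, turns out to be false, but the exceptions can be
described.

The paper is arranged as follows. Section \ref{s2} collects facts on transfer
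matrices and Liouville transforms. Section \ref{s3} treats relatively prime
extensions. Its principal result, Theorem \ref{t3.4}, lists all pairs of problems
with the same boundary data map, with nothing assumed known about the intervals or
the boundary conditions. It also yields all unitary equivalences between minimal
operators. The conjecture is Theorem \ref{t3.7}. Section \ref{s4} treats resolvent
differences of rank one. For known boundary matrices all coincidences are again
listed (Theorem \ref{t4.1}). Hence, for $p=r=1$, the map $\La$ determines $q$ if
and only if $H_{A,B}\neq H_{A',B'}$. For unknown boundary matrices in the rank-one
case we show that uniqueness fails, but we do not classify the failures.
In Section \ref{s5}, where $p=r=1$, we decide for every family of self-adjoint
boundary conditions whether its spectra determine $q$ (Theorem \ref{t5.3}). This
settles when $\det(\La)$ or the spectral shift function suffices. Appendix \ref{sA}
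derives the local uniqueness theorem used throughout from a result of Langer and
Woracek \cite{LW11}.

For separated boundary conditions, uniqueness up to Liouville transforms is due to
Bennewitz \cite{Be03} and to Eckhardt, Gesztesy, Nichols, and Teschl \cite{EGNT}.
For general boundary conditions, the closest earlier results known to us concern
$p=r=1$: those of Simonov \cite{Sim19}, Xu \cite{Xu19}, and Bondarenko \cite{Bo20}
on matrix-valued data, and those of Plaksina \cite{Pl88} and Pierce \cite{Pi02} on
two spectra. They are compared with ours at the ends of Sections \ref{s3} and
\ref{s5}.

As for notation, $e_1,e_2$ is the standard basis of $\bbC^2$, $\adj(X)$ is the
adjugate of a $2\times2$ matrix $X$, $\sigma_3=\diag(1,-1)$, and
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We use repeatedly
that
\begin{equation} \label{1.1}
\det(X+Y)=\det(X)+\det(Y)+\tr(\adj(X)Y).
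\end{equation}
Objects belonging to a second problem carry a tilde. Asymptotic relations
involving $\ka$ refer to $z=-\ka^2$, $\ka\to+\infty$, and those involving
$e^{\eps\ka}$ are meant for every $\eps>0$.

\section{Basics on Transfer Matrices and Liouville Transforms} \label{s2}

All differential expressions in this paper satisfy the following assumptions.

\begin{hypothesis} \label{h2.1}
Let $-\infty<a<b<\infty$, let $p,q,r$ be real-valued with $p,r>0$ a.e., and let
$1/p,q,r\in L^1((a,b);dx)$.
\end{hypothesis}

We write $\tau=r^{-1}[-(d/dx)p(d/dx)+q]$ and $u^{[1]}=pu'$, and denote the minimal
and maximal operators in $L^2((a,b);rdx)$ by $H_{\min}$ and $H_{\max}$. The map
\[
\Gamma u=\big(u(a),u^{[1]}(a),u(b),u^{[1]}(b)\big)^\top
\]
sends $\dom(H_{\max})$ onto $\bbC^4$ and has kernel $\dom(H_{\min})$. Boundary
matrices $A,B\in\bbC^{2\times2}$ are always assumed to satisfy $\rank(A\ \ B)=2$
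and $AJA^*=BJB^*$. With $\ga_{A,B}=(A\ \ {-B})\Gamma$, the conditions
$\ga_{A,B}u=0$ define all self-adjoint extensions $H_{A,B}$ of $H_{\min}$
\cite[Theorem 2.2]{CGNZ}.

The transfer matrix $T(z)$ maps $(u(a),u^{[1]}(a))^\top$ to
$(u(b),u^{[1]}(b))^\top$ for solutions of $\tau u=zu$. It is real entire of order
at most $1/2$ and has determinant one. The boundary vectors $\Gamma u$ of these
solutions form the plane $L(z)=\{(x,T(z)x)\,|\,x\in\bbC^2\}$. The boundary data map
$\La(z)=\La_{A,B}^{A',B'}(z)$ sends $\ga_{A,B}u$ to $\ga_{A',B'}u$, that is,
\begin{equation} \label{2.1}
\La(z)=(A'-B'T(z))(A-BT(z))^{-1},\quad z\in\rho(H_{A,B}).
\end{equation}
Its graph is $\cM L(z)$, where
\[
\cM=\begin{pmatrix}A&-B\\A'&-B'\end{pmatrix}.
\]
We put $\nu=\rank(\cM)-2$. Since
$\ker(\cM)=\Gamma(\dom(H_{A,B})\cap\dom(H_{A',B'}))$, the number $\nu$ is the rank
of the resolvent difference (and of $S_{A',B',A,B}$ in \cite{CGNZ}). The two
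extensions are equal if $\nu=0$ and relatively prime if $\nu=2$.

For $\ga_Du=(u(a),u(b))^\top$ and $\ga_Nu=(u^{[1]}(a),-u^{[1]}(b))^\top$, the
Dirichlet-to-Neumann map is
\begin{equation} \label{2.2}
M=\begin{pmatrix}-m_a&1/T_{12}\\1/T_{12}&-m_b\end{pmatrix},\quad
m_a=\frac{T_{11}}{T_{12}},\quad m_b=\frac{T_{22}}{T_{12}}.
\end{equation}
The reflection $(Ru)(x)=u(a+b-x)$ turns $\tau$ into an expression $\tau^R$ with
transfer matrix $T^R=\sigma_3T^{-1}\sigma_3$. Thus $T^R$ arises from $T$ by
interchanging the diagonal entries, and $(XY)^R=Y^RX^R$. Finally,
$\ell=\int_a^b(r/p)^{1/2}dx\in(0,\infty)$ is called the travel time of $(a,b)$.

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1}. Then the following hold: \\
$(i)$ $m_a,m_b\to+\infty$, $m_a,m_b=O(\ka^2)$, and $T_{12}=e^{\ell\ka+o(\ka)}$. \\
$(ii)$ $T/T_{21}\to e_2e_1^\top$. For $x\in\bbC^2\setminus\{0\}$, each component of
$Tx$ and of $T^{-1}x$ has modulus $e^{\ell\ka+o(\ka)}$. \\
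$(iii)$ The planes $L(z)$, $z\in\bbC\setminus\bbR$, span $\bbC^4$.
\end{lemma}
\begin{proof}
Below the Dirichlet spectrum, $T_{12}>0$, and $m_a(-\ka^2)$ is the minimum of
$\int_a^b[p|u'|^2+(q+\ka^2r)|u|^2]dx$ subject to $u(a)=1$, $u(b)=0$. A fixed test
function gives $m_a=O(\ka^2)$. Partitioning $(a,b)$ into intervals on which
$\int dx/p$ is small yields, for each $\delta>0$,
$\|u\|_\infty^2\le\delta\int p|u'|^2dx+C_\delta\int r|u|^2dx$. Hence
$m_a\ge\delta^{-1}-\|q\|_{L^1}$ for small $\delta$ and large $\ka$, and so
$m_a\to+\infty$. Reflection gives the claims for $m_b$. The zeros of $T_{12}$ are
the Dirichlet eigenvalues, which satisfy $\mu_n\sim(\pi n/\ell)^2$
\cite[Sect.\ 4.3]{Ze05}. The Hadamard product of $T_{12}$ then gives
$\ln T_{12}\sim\ell\ka$.

Item $(ii)$ follows from $(i)$, from
\begin{equation} \label{2.3}
T_{21}/T_{22}=m_a-(T_{12}T_{22})^{-1},
\end{equation}
and from $T^{-1}=\sigma_3T^R\sigma_3$. If a functional $(y,x)$ annihilates all
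$L(z)$, then $T(z)^\top x=-y$ is constant. Since $T^\top=JT^{-1}J^{-1}$, item
$(ii)$ gives $x=0$, and hence $y=0$.
\end{proof}

Let $\eta:[a,b]\to[\wti a,\wti b]$ be an increasing bijection such that $\eta$ and
$\eta^{-1}$ are absolutely continuous, and let $k>0$ with $k,k^{[1]}\in\AC([a,b])$.
Define $\wti\tau$ by
\begin{equation} \label{2.4}
\wti p\circ\eta=\eta'k^2p,\quad \eta'\,\wti r\circ\eta=k^2r,\quad
\eta'\,\wti q\circ\eta=k\big(qk-(k^{[1]})'\big).
\end{equation}
The map $Vu=(u/k)\circ\eta^{-1}$ is unitary and satisfies
$VH_{\max}=\wti H_{\max}V$. We call it an \emph{increasing Liouville transform} from
$\tau$ to $\wti\tau$. A general \emph{Liouville transform} may in addition contain
the reflection $R$. These maps are closed under composition and inversion, and they
preserve travel times. The transform $V$ multiplies the Cauchy data at $x$ by
\[
G_V(x)=\begin{pmatrix}1/k(x)&0\\-k^{[1]}(x)&k(x)\end{pmatrix}\in\bbG,
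\]
where $\bbG$ is the group of lower triangular matrices in $\SL_2(\bbR)$ with
positive diagonal. Thus $\wti T=G_V(b)TG_V(a)^{-1}$. Any two end matrices
$G_V(a),G_V(b)\in\bbG$ can be realized: take $k(x)=f(\int_a^xdy/p(y))$ with a
suitable smooth $f>0$. The matrix $G_V(a)$ leaves $m_b$ unchanged and replaces
$m_a$ by $\alpha m_a+\beta$, where all $\alpha>0$, $\beta\in\bbR$ occur. By
\eqref{2.4},
\begin{equation} \label{2.5}
(\wti p\,\wti r)\circ\eta=k^4pr,\quad\text{and}\quad
p=r=\wti p=\wti r=1\ \text{ forces }\ k=\eta'=1.
\end{equation}

The next lemma is proved in Appendix \ref{sA}.

\begin{lemma} \label{l2.3}
Let $0<t\le\min(\ell,\wti\ell)$ and $m_a-\wti m_a=O(e^{-2t\ka+\eps\ka})$. Let
$(a,c)$ and $(\wti a,\wti c)$ have travel time $t$. Then there is an increasing
Liouville transform $V$ from $\tau|_{(a,c)}$ to $\wti\tau|_{(\wti a,\wti c)}$ with
$G_V(a)=I_2$.
\end{lemma}

\begin{lemma} \label{l2.4}
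$(i)$ Let $m,\wti m$ be real-valued and tend both to $+\infty$, or both to
$-\infty$, as $z\to-\infty$. If $E\in\GL_2(\bbC)$ maps $\bbC(1,m(z))^\top$ onto
$\bbC(1,\wti m(z))^\top$ for all large negative $z$, then $E$ is a multiple of an
element of $\bbG$. \\
$(ii)$ If $\wti T=E_bTE_a^{-1}$ with $E_a,E_b\in\GL_2(\bbC)$, then
$E_a=\omega G_V(a)$ and $E_b=\omega G_V(b)$ for some $\omega\neq0$ and some
increasing Liouville transform $V$ from $\tau$ to $\wti\tau$.
\end{lemma}
\begin{proof}
In the limit $z\to-\infty$, $E$ fixes $\bbC e_2$. So $E$ is lower triangular and
$\wti m=(E_{22}m+E_{21})/E_{11}$. It follows that $E_{22}/E_{11}>0$ and
$E_{21}/E_{11}\in\bbR$, which proves $(i)$.

In $(ii)$, Lemma \ref{l2.2}\,$(ii)$ shows that $E_be_2e_1^\top E_a^{-1}$ is a
multiple of $e_2e_1^\top$. Hence $E_a$ and $E_b$ are lower triangular. Item $(i)$,
applied to the lines $\bbC T^{-1}e_2$ and $\bbC Te_2$, gives $E_a=\omega_aG_a$ and
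$E_b=\omega_bG_b$ with $G_a,G_b\in\bbG$. Determinants give $\omega_b=\pm\omega_a$,
and positivity of $T_{12}$ and $\wti T_{12}$ for large $\ka$ excludes the minus
sign. A Liouville transform of $\tau$ with end matrices $G_a,G_b$ has transfer
matrix $\wti T$. Thus $\ell=\wti\ell$, and Lemma \ref{l2.3} with $t=\ell$ completes
the proof.
\end{proof}

\section{Inverse Uniqueness for Relatively Prime Extensions} \label{s3}

Besides Liouville transforms, there is one further way in which two expressions can
share a boundary data map. Let $\tau_0$ be an expression on $(a,c)$ with transfer
matrix $T_0$, and let $s>0$. The \emph{double of $\tau_0$ with weight $s$} is the
expression $\tau_0^s$ on $(a,2c-a)$ obtained by setting
\[
(p,q,r)(2c-x)=s\,(p,q,r)(x),\quad x\in(a,c).
\]
Its transfer matrix is
\begin{equation} \label{3.1}
\diag(1,s)\,T_0^R\,\diag(1,1/s)\,T_0.
\end{equation}
For a function $f$ on $(a,2c-a)$ and $x\in(a,c)$, put
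\[
f_N(x)=\frac{f(x)+sf(2c-x)}{(1+s)^{1/2}},\quad
f_D(x)=\frac{s^{1/2}[f(x)-f(2c-x)]}{(1+s)^{1/2}}.
\]
The map $W_sf=(f_N,f_D)$ is unitary onto $L^2((a,c);rdx)^2$. It carries the maximal
operator of $\tau_0^s$ to the direct sum of the two restrictions of the maximal
operator of $\tau_0$ given by $f_N^{[1]}(c)=0$ and $f_D(c)=0$. This direct sum does
not depend on $s$. The Cauchy data of $f_N$ and $f_D$ at $a$ are linear coordinates
for $\Gamma f$, and in these coordinates
\begin{equation} \label{3.2}
L(z)=\bbC T_0(z)^{-1}e_1\oplus\bbC T_0(z)^{-1}e_2.
\end{equation}

\begin{definition} \label{d3.1}
A \emph{standard equivalence} from $\tau$ to $\wti\tau$ is an operator $U$ of one
of the following two types, with nonzero constants $\omega,\omega_N,\omega_D$: \\
(I) $U=\omega V$, where $V$ is a Liouville transform from $\tau$ to $\wti\tau$. \\
(II) $U=\wti V^{-1}W_{\wti s}^{-1}(\omega_NI\oplus\omega_DI)W_sV$, where $V$ and
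$\wti V$ are increasing Liouville transforms from $\tau$ and $\wti\tau$ to doubles
$\tau_0^s$ and $\tau_0^{\wti s}$ of the same expression $\tau_0$.
\end{definition}

Every standard equivalence is boundedly invertible and satisfies
$UH_{\max}=\wti H_{\max}U$. Moreover, $\wti\Gamma U=\cG_U\Gamma$ with a matrix
$\cG_U\in\GL_4(\bbC)$, and $\cG_UL(z)=\wti L(z)$. Type (II) is not redundant. For
$\tau_0=-d^2/dx^2$ and $s\ne1$, no Liouville transform connects $\tau_0^1$ and
$\tau_0^s$, by the first relation in \eqref{2.5}.

The first of two preparatory lemmas recognizes doubles from their transfer matrices.

\begin{lemma} \label{l3.2}
If $\tr(KT(\cdot))$ is constant for some $K\in\bbC^{2\times2}\setminus\{0\}$, then
an increasing Liouville transform takes $\tau$ to a double.
\end{lemma}
\begin{proof}
Passing to real or imaginary parts, we may take $K$ real. Division by $T_{21}$ and
Lemma \ref{l2.2} give $K_{12}=0$. Hence
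\[
K_{11}m_a+K_{22}m_b+K_{21}=O(1/T_{12}).
\]
Since $m_a,m_b\to+\infty$ and $K\ne0$, this forces $K_{11}K_{22}<0$. After a
Liouville transform we may therefore assume $m_a-m_b=O(e^{-\ell\ka+\eps\ka})$.

Split $(a,b)$ into two intervals of equal travel time, and write $T=T_2T_1$
accordingly. Lemma \ref{l2.3}, applied to $\tau$ and $\tau^R$ with $t=\ell/2$,
yields $T_2^R=GT_1$ with $G\in\bbG$. Thus $T=T_1^RG^RT_1$. There are $d>0$ and
$h\in\bbR$ with
\[
G^R=\begin{pmatrix}d&0\\h(d+1/d)&1/d\end{pmatrix}=G_0\diag(d,1/d)G_0,\quad
G_0=G_0^R=\begin{pmatrix}1&0\\h&1\end{pmatrix}.
\]
Now $T_0=G_0T_1$ is the transfer matrix of a Liouville transform $\tau_0$ of the
left half of $\tau$, and $T=T_0^R\diag(d,1/d)T_0$. By \eqref{3.1}, the double of
$\tau_0$ with weight $d^2$ has transfer matrix $\diag(1/d,d)T$. The claim follows
from Lemma \ref{l2.4}\,$(ii)$.
\end{proof}

\begin{lemma} \label{l3.3}
Suppose $\cG\in\GL_4(\bbC)$ and $\cG L(z)=\wti L(z)$ for all
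$z\in\bbC\setminus\bbR$. Then $\cG=\cG_U$ for a standard equivalence $U$.
\end{lemma}
\begin{proof}
By continuity the assumption holds for all $z\in\bbC$. Write
$\cG=(E_{ij})_{i,j=1,2}$ with $2\times2$ blocks. The plane $\wti L(z)$ projects
bijectively onto both summands of $\bbC^2\oplus\bbC^2$. Hence
$\det(E_{i1}+E_{i2}T(\cdot))$ has no zeros, and being of order at most $1/2$, it is
constant. By \eqref{1.1}, $\tr(\adj(E_{i1})E_{i2}T(\cdot))$ is constant for $i=1,2$.

\smallskip
\noindent{\it Case 1: No increasing Liouville transform takes $\tau$ to a double.}
By Lemma \ref{l3.2}, $\adj(E_{i1})E_{i2}=0$. If $E_{i1}$ had rank one, its range
would equal $\ker(\adj(E_{i1}))$ and would contain the range of $E_{i2}$. This
contradicts the invertibility of $\cG$. So either $E_{i1}=0$, or $E_{i1}$ is
invertible and $E_{i2}=0$. Thus $\cG$ is block diagonal or block antidiagonal. In
the first case $\wti T=E_{22}TE_{11}^{-1}$, and Lemma \ref{l2.4}\,$(ii)$ yields $U$
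of type (I). The second case reduces to the first on replacing $\tau$ by $\tau^R$.
If the assumption of Case 1 holds for $\wti\tau$, we argue with $\cG^{-1}$.

\smallskip
\noindent{\it Case 2: Both expressions can be transformed to doubles.} We may assume
$\tau=\tau_0^s$ and $\wti\tau=\wti\tau_0^{\,\wti s}$. Let $E_{ij}$ now denote the
blocks of $\cG$ in the coordinates \eqref{3.2}, so that
\begin{equation} \label{3.3}
E_{ij}T_0(z)^{-1}e_j\in\bbC\wti T_0(z)^{-1}e_i,\quad z\in\bbC.
\end{equation}
We claim: if $E=E_{ij}\neq0$, then $i=j$ and $E=\omega G_V(a)$, where $V$ is an
increasing Liouville transform from $\tau_0$ to $\wti\tau_0$ with
$G_V(c)e_j\in\bbC e_j$.

Let $m_a$ and $\ell$ refer to $\tau_0$ for the moment. By \eqref{2.3}, both lines
$\bbC T_0^{-1}e_j$ have real slope $-m_a+O(e^{-2\ell\ka+\eps\ka})$, which tends to
$-\infty$. The same is true for $\wti\tau_0$. None of these lines is eventually
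constant, so $E$ cannot have rank one. Thus $E$ is invertible, the claim is
symmetric in $\tau_0$ and $\wti\tau_0$, and we may assume $\ell\le\wti\ell$. Lemma
\ref{l2.4}\,$(i)$ gives $E=\omega G$ with $G\in\bbG$. After a Liouville transform of
$\tau_0$ with left end matrix $G$, the two lines in \eqref{3.3} coincide, and Lemma
\ref{l2.3} applies with $t=\ell$. We obtain a transform $V$ from $\tau_0$ to an
initial piece of $\wti\tau_0$ with $G_V(a)=G$. If $T_3$ is the transfer matrix of
the remaining piece, then $\wti T_0=T_3G_V(c)T_0G^{-1}$, and \eqref{3.3} reads
\[
T_3(z)G_V(c)e_j\in\bbC e_i.
\]
By Lemma \ref{l2.2}\,$(ii)$, the remaining piece must be empty. Since
$G_V(c)\in\bbG$, we also get $i=j$. This proves the claim.

Consequently $E_{12}=E_{21}=0$, and $E_{11}=\omega_NG_V(a)$ with $k^{[1]}(c)=0$. The
latter condition allows us to extend $V$ symmetrically to a Liouville transform from
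$\tau_0^s$ to $\wti\tau_0^{\,s}$, which acts as $V\oplus V$ on $(f_N,f_D)$. After
applying it, we have $\tau_0=\wti\tau_0$ and $E_{11}=\omega_NI_2$. By \eqref{3.3},
$E_{22}$ then has infinitely many invariant lines, so $E_{22}=\omega_DI_2$. This is
type (II).
\end{proof}

We can now state the main theorem. In it, the second problem has its own interval,
coefficients, and boundary matrices.

\begin{theorem} \label{t3.4}
Assume Hypothesis \ref{h2.1} for $\tau$ and $\wti\tau$. Let $\La$ and $\wti\La$ be
the boundary data maps for $(\tau,A,B,A',B')$ and
$(\wti\tau,\wti A,\wti B,\wti A',\wti B')$, and suppose that $H_{A,B}$ and
$H_{A',B'}$ are relatively prime. Then the following are equivalent: \\
$(i)$ $\La(z)=\wti\La(z)$ for $z\in\bbC\setminus\bbR$. \\
$(ii)$ There is a standard equivalence $U$ from $\tau$ to $\wti\tau$ with
\[
\wti\ga_{\wti A,\wti B}U=\ga_{A,B},\quad \wti\ga_{\wti A',\wti B'}U=\ga_{A',B'}.
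\]
In this case, replacing the constants in $U$ by their phases gives a unitary
standard equivalence that carries $H_{A,B}$ to $\wti H_{\wti A,\wti B}$ and
$H_{A',B'}$ to $\wti H_{\wti A',\wti B'}$.
\end{theorem}
\begin{proof}
Since $U$ maps solutions onto solutions, $(ii)$ implies $(i)$. Item $(i)$ means
$\cM L(z)=\wti\cM\wti L(z)$. As $\cM$ is invertible, Lemma \ref{l2.2}\,$(iii)$ shows
that $\wti\cM$ is invertible too. Lemma \ref{l3.3} gives $\wti\cM^{-1}\cM=\cG_U$,
that is, $\wti\cM\wti\Gamma U=\cM\Gamma$. This is $(ii)$.

Finally, $U$ intertwines the resolvents of $H_{A,B}$ and $\wti H_{\wti A,\wti B}$.
Taking adjoints, we see that $U^*U$, and hence $|U|$, commutes with the resolvent of
$H_{A,B}$. So the unitary operator $U|U|^{-1}$ intertwines the resolvents as well,
and it is the operator described. The primed operators are treated in the same way.
\end{proof}

\begin{corollary} \label{c3.5}
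Every unitary operator $U$ with $UH_{\min}U^*=\wti H_{\min}$ is a standard
equivalence.
\end{corollary}
\begin{proof}
$U$ also intertwines the maximal operators. It therefore induces a matrix $\cG$ on
$\dom(H_{\max})/\dom(H_{\min})\cong\bbC^4$ with $\cG L(z)=\wti L(z)$. By Lemma
\ref{l3.3}, $\cG=\cG_{U'}$ for a standard equivalence $U'$. If $\tau u=zu$, then
$Uu$ and $U'u$ solve the same equation with the same Cauchy data, so they are equal.
Such $u$ span a dense subspace, since they include the Dirichlet eigenfunctions.
\end{proof}

\begin{corollary} \label{c3.6}
Let $p=r=\wti p=\wti r=1$ and $a=\wti a$. If Theorem \ref{t3.4}\,$(i)$ holds, or if
$H_{\min}$ and $\wti H_{\min}$ are unitarily equivalent, then $b=\wti b$ and
$\wti q\in\{q,Rq\}$. The operator $U$ is a multiple of $I$ or of $R$ if $q\neq Rq$,
and a linear combination of $I$ and $R$ if $q=Rq$.
\end{corollary}
\begin{proof}
For type (I) this follows from \eqref{2.5}. For type (II), \eqref{2.5} shows that
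the product $pr$ for $\tau_0^s$ is continuous at $c$. Hence $s=1$, and likewise
$\wti s=1$. Again by \eqref{2.5}, $\wti V^{-1}V=I$, and the reflection of $\tau_0^1$
is carried by $V^{-1}$ to $R$. Thus $\wti q=q=Rq$ and
$2U=\omega_N(I+R)+\omega_D(I-R)$.
\end{proof}

The conjecture in \cite[Sect.\ 7]{CGNZ} asks for one choice of $(A',B')$ for which no
ambiguity remains. This requires only a normalization and Lemma \ref{l2.4}. By
\cite[Theorem 2.9]{CGNZ}, applied to the unitary matrix $-e^{-2i\Theta}$, each
self-adjoint boundary condition can be written uniquely as $\ga_\Theta u=0$, where
\[
\ga_\Theta=\cos(\Theta)\ga_D+\sin(\Theta)\ga_N
\]
and $\Theta=\Theta^*\in\bbC^{2\times2}$ has spectrum in $[0,\pi)$. The condition is
separated precisely when $\Theta$ is diagonal. Let $\La_\Theta$ be the boundary data
map from $\ga_\Theta$ to $\ga_\Theta^\perp=-\sin(\Theta)\ga_D+\cos(\Theta)\ga_N$. For
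diagonal $\Theta$ this is the map of \cite[Theorem 7.1]{CGNZ}.

\begin{theorem} \label{t3.7}
Assume Hypothesis \ref{h2.1}. Then $\La_\Theta$ determines $\Theta$, and it
determines $\tau$ up to increasing Liouville transforms with $G_V(a)=G_V(b)=I_2$.
For $p=r=1$ it determines $\Theta$, $b-a$, and $q(a+\cdot)$ a.e.
\end{theorem}
\begin{proof}
One has $\La_\Theta\pm iI_2=e^{\pm i\Theta}(M\pm iI_2)[\cos(\Theta)+\sin(\Theta)M]^{-1}$.
Hence, by \eqref{2.2} and Lemma \ref{l2.2},
\[
(\La_\Theta+iI_2)(\La_\Theta-iI_2)^{-1}
=e^{i\Theta}(M+iI_2)(M-iI_2)^{-1}e^{i\Theta}\longrightarrow e^{2i\Theta}
\]
as $z\to-\infty$. This gives $\Theta$, then $M$, and then $T$. Now apply Lemma
\ref{l2.4}\,$(ii)$ and \eqref{2.5}.
\end{proof}

For $p=r=1$, Theorem \ref{t3.7} is close to the uniqueness theorems for matrix
Sturm--Liouville operators in \cite{Xu19} and \cite{Bo20}, which become relevant on
folding the interval at its midpoint. For $p=r=1$ and smooth $q$, Simonov
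\cite{Sim19} recovered $q$ up to reflection from a unitary copy of $H_{\min}$ by the
boundary control method. The operators $\omega_N(I+R)+\omega_D(I-R)$ appear as a
source of isospectral boundary conditions in \cite{FTC03}, and $W_s$ is a weighted
form of the usual splitting into even and odd parts. The complete lists in Theorem
\ref{t3.4} and Corollary \ref{c3.5} seem not to have been known.

\section{Resolvent Differences of Rank One} \label{s4}

In this section $\nu=1$, so that $\ker(\cM)$ is spanned by a vector
$v=(v_a,v_b)\in\bbC^2\oplus\bbC^2$. Let $w(z,\cdot)$ be the solution of $\tau w=zw$
with
\[
\Gamma w(z,\cdot)=\big(v_a-T(z)^{-1}v_b,\ T(z)v_a-v_b\big).
\]
Put $c=b$ if $v_a=0$ and $c=a$ if $v_b=0$. Otherwise let $c$ divide $(a,b)$ into two
intervals of equal travel time. We write $T=T_2T_1$, where $T_1$ and $T_2$ are the
transfer matrices over $(a,c)$ and $(c,b)$, equal to $I_2$ for an empty interval.

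\begin{theorem} \label{t4.1}
Assume Hypothesis \ref{h2.1} for $\tau$ and $\wti\tau$. Let $\La$ and $\wti\La$ be
formed with the same matrices $A,B,A',B'$, and let $\nu=1$. Then $\La=\wti\La$ if
and only if
\begin{equation} \label{4.1}
\wti T=T_2\begin{pmatrix}1&0\\h&1\end{pmatrix}T_1
\end{equation}
for some $h\in\bbR$ such that $h\,w(z,c)=0$ for all $z\in\bbC$.
\end{theorem}
\begin{proof}
Let $z\in\bbC\setminus\bbR$. Then $v\notin L(z)$ and $v\notin\wti L(z)$, because $z$
is not an eigenvalue. In particular $w\neq0$. The equality $\La(z)=\wti\La(z)$ means
$L(z)+\bbC v=\wti L(z)+\bbC v$. Consider the nondegenerate bilinear form
\[
\Omega(x,y)=x_b^\top Jy_b-x_a^\top Jy_a,\quad x,y\in\bbC^2\oplus\bbC^2.
\]
Since $T^\top JT=J$, each of $L(z)$ and $\wti L(z)$ is its own annihilator, and
$\Omega(v,\Gamma w)=0$. So $\Gamma w$ spans the annihilator of $L(z)+\bbC v$.
Therefore $\La=\wti\La$ is equivalent to
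\begin{equation} \label{4.2}
\Gamma w(z,\cdot)\in\wti L(z),\quad z\in\bbC,
\end{equation}
where real $z$ are included by continuity. If \eqref{4.1} holds, then \eqref{4.2} is
equivalent to $h\,w(\cdot,c)=0$. It remains to show that \eqref{4.2} implies
\eqref{4.1}.

We may assume $\ell\le\wti\ell$, since the argument will yield $\ell=\wti\ell$. By
\eqref{4.2}, $(M-\wti M)\ga_Dw=0$, that is,
\[
(m_a-\wti m_a)w(z,a)=\varrho\,w(z,b),\quad (m_b-\wti m_b)w(z,b)=\varrho\,w(z,a),
\]
where $\varrho=1/T_{12}-1/\wti T_{12}=O(e^{-\ell\ka+\eps\ka})$. We now use Lemma
\ref{l2.2}\,$(ii)$. If $v_a,v_b\ne0$, then $|w(z,a)|$ and $|w(z,b)|$ both equal
$e^{\ell\ka+o(\ka)}$. Hence $m_a-\wti m_a$ and $m_b-\wti m_b$ are
$O(e^{-\ell\ka+\eps\ka})$. If $v_a=0$, then $w(z,b)$ is constant and
$m_a-\wti m_a=O(e^{-2\ell\ka+\eps\ka})$. The case $v_b=0$ is symmetric.

In all cases, Lemma \ref{l2.3} and its reflected version show that
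$\tau|_{(a,c)}$ and $\tau|_{(c,b)}$ are carried by Liouville transforms to an
initial and a final piece of $\wti\tau$, with trivial end matrices at $a$ and $b$.
Consequently,
\[
\wti T=T_2XT_1,\quad X=G_2T_3G_1,\quad G_1,G_2\in\bbG,
\]
where $T_3$ belongs to the middle piece of $\wti\tau$, of travel time
$\wti\ell-\ell$. By \eqref{4.2}, $X(z)$ fixes the Cauchy data of $w(z,\cdot)$ at
$c$. Since $\det(X)=1$, it follows that $\tr(X)\equiv2$. If the middle piece were
nonempty, Lemma \ref{l2.2}\,$(i)$ would give $\tr(G_1G_2T_3)\to+\infty$, because
$G_1G_2\in\bbG$. Hence $T_3=I_2$. Then $X\in\bbG$ has trace $2$, which is
\eqref{4.1}.
\end{proof}

The right-hand side of \eqref{4.1} is always the transfer matrix of an expression
satisfying Hypothesis \ref{h2.1}: apply a Liouville transform to one nonempty piece
of $\tau$. By Lemma \ref{l2.4}, it determines $\wti\tau$ up to Liouville transforms.
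If $h=0$ or $c\in\{a,b\}$, then $\wti\tau$ is a Liouville transform of $\tau$.

\begin{corollary} \label{c4.2}
Let $p=r=1$ and fix $A,B,A',B'$. Then $\La_{A,B}^{A',B'}$ determines $b-a$ and
$q(a+\cdot)$ a.e.\ if and only if $H_{A,B}\ne H_{A',B'}$.
\end{corollary}
\begin{proof}
If $\nu=0$, then $\La$ is a constant matrix independent of $q$. If $\nu=2$, then
$\La$ determines $T$, and Lemma \ref{l2.4}\,$(ii)$ and \eqref{2.5} apply. If
$\nu=1$, the Liouville transforms in the preceding proof are translations by
\eqref{2.5}, and the middle piece is empty.
\end{proof}

Two examples show that neither Theorem \ref{t4.1} nor Theorem \ref{t3.4} can be
strengthened in the obvious way.

\begin{example} \label{e4.3}
Let $\tau=-d^2/dx^2$ on $(-1,1)$, with Dirichlet and antiperiodic boundary
conditions. Then $v=(e_2,-e_2)$, $c=0$, and $w(z,\cdot)$ is odd. So every $h\in\bbR$
is allowed in \eqref{4.1}. With $\zeta=z^{1/2}$,
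\[
\wti T_{12}=\zeta^{-1}\sin(\zeta)\big[2\cos(\zeta)+h\zeta^{-1}\sin(\zeta)\big].
\]
Hence the Dirichlet spectrum changes if $h\ne0$, and $\wti\tau$ is not a Liouville
transform of $\tau$.
\end{example}

\begin{example} \label{e4.4}
For $|t|<2\pi^2$ and $x\in(0,1)$, put
\[
\varphi(x)=\frac{\sin(\pi x)}{\pi},\quad f_t(x)=1+t\int_0^x\varphi(y)^2dy,\quad
q_t=-2(\ln f_t)''.
\]
If $-u''=zu$, then $u-t\varphi(\varphi'u-\varphi u')/[(z-\pi^2)f_t]$ solves the
equation with potential $q_t$ (double commutation, cf.\ \cite{GT96}). Evaluation at
$0$ and $1$ shows that $q_t$ has $T_{12}=\zeta^{-1}\sin(\zeta)$ and
$m_a=\zeta\cot(\zeta)+t/(z-\pi^2)$.

Define $Q_t$ on $(0,2)$ by $Q_t(x)=q_t(x)$ and $Q_t(2-x)=q_{-t}(x)$, $x\in(0,1)$.
By \eqref{2.2} on both halves, each solution for the potential $Q_t$ satisfies
\[
u'(0)+u'(2)=\frac{t\,[u(0)+u(2)]}{\pi^2-z}-\zeta\cot(\zeta)\,[u(0)-u(2)].
\]
For $0<t<2\pi^2$, write the Dirichlet and antiperiodic conditions in terms of
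\[
\ga_{A,B}u=\begin{pmatrix}t[u(0)+u(2)]\\u(0)-u(2)\end{pmatrix},\quad
\ga_{A',B'}u=\begin{pmatrix}t[u(0)+u(2)]\\u'(0)+u'(2)\end{pmatrix}.
\]
Then
\[
\La(z)=\begin{pmatrix}1&0\\(\pi^2-z)^{-1}&-\zeta\cot(\zeta)\end{pmatrix}
\]
is independent of $t$. The potentials $Q_t$, $t>0$, are distinct even up to
reflection, since $RQ_t=Q_{-t}$. Thus relative primeness cannot be dropped from
Theorem \ref{t3.4}, even for $p=r=1$.
\end{example}

\section{Determinants, Spectral Shift Functions, and a Converse to Borg's Theorem}
\label{s5}

From now on, $p=r=1$ and $(a,b)=(0,1)$. All potentials are real-valued, and we write
$T_q$ for $T$ and $\zeta=z^{1/2}$. Uniformly for $q$ in bounded subsets of $L^1$ and
$|\zeta|\ge1$, one has the standard estimates
\begin{align} \label{5.1}
\begin{split}
&T_{q,12}=\zeta^{-1}\sin(\zeta)+O\big(|\zeta|^{-2}e^{|\Im\zeta|}\big),\quad
T_{q,21}=O\big(|\zeta|e^{|\Im\zeta|}\big),\\
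&T_{q,jj}=\cos(\zeta)+O\big(|\zeta|^{-1}e^{|\Im\zeta|}\big),\quad j=1,2.
\end{split}
\end{align}
Moreover, for each $q\in L^1$ (cf.\ \cite{Si99}),
\begin{equation} \label{5.2}
m_a=\ka+o(1),\quad m_b=\ka+o(1).
\end{equation}

By \eqref{2.1}, $\det(\La)=\Delta_{A',B'}/\Delta_{A,B}$, where
$\Delta_{A,B}=\det(A-BT_q)$. The zeros of $\Delta_{A,B}$ are the eigenvalues of
$H_{A,B}$, and their orders are the multiplicities. (For the latter, apply the trace
formula \cite[Theorem 5.4]{CGNZ} with a second extension for which the point in
question is not an eigenvalue.) The normal forms in \cite[Theorem 2.5]{CGNZ} and
\eqref{1.1} show that, up to a factor independent of $z$ and $q$,
\[
\Delta_{A,B}=\tr(CT_q)-c_0.
\]
For the coupled condition $A=e^{i\phi}F$, $B=I_2$, with $F\in\SL_2(\bbR)$, one has
$C=F^{-1}$ and $c_0=2\cos(\phi)$. For the separated condition with angles
$\theta_a,\theta_b$, one has $c_0=0$ and
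\[
C=xy^\top,\quad x=(-\sin\theta_a,\cos\theta_a)^\top,\quad
y=(-\cos\theta_b,\sin\theta_b)^\top.
\]
In both cases $C$ is real and nonzero, and $\det(C)\ge0$. For a family $\cF$ of
self-adjoint boundary conditions, $\cW(\cF)\subseteq\bbR^{2\times2}$ denotes the
span of its matrices $C$. A \emph{Borg pair} consists of two separated conditions
that agree at exactly one endpoint.

The construction of counterexamples rests on two lemmas.

\begin{lemma} \label{l5.1}
Let $F\in\SL_2(\bbR)$. There are $q_0\in L^2((0,1))$ with $q_0\neq Rq_0$ and real
$\lambda_1\ne\lambda_2$ such that $T_{q_0}(\lambda_1)=T_{q_0}(\lambda_2)=F$ and the
smooth map
\[
\Phi:L^2((0,1))\to\SL_2(\bbR)^2,\quad
\Phi(q)=(T_q(\lambda_1),T_q(\lambda_2)),
\]
is a submersion at $q_0$.
\end{lemma}
\begin{proof}
We first show that, on any interval and for any $\lambda_1\ne\lambda_2$, $\Phi$ is a
submersion at each nonconstant $q$. Let $u_j,v_j$ be the solutions at $\lambda_j$
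with initial data $e_1,e_2$. Variation of constants gives
\[
T_q(\lambda_j)^{-1}\,\delta T_q(\lambda_j)
=\int\begin{pmatrix}-u_jv_j&-v_j^2\\u_j^2&u_jv_j\end{pmatrix}\delta q\,dx.
\]
If the derivative of $\Phi$ is not onto, then $f_1=f_2=:f$, where $f_j$ is a
quadratic form in $u_j,v_j$ and not both forms vanish. As $u_j^2,u_jv_j,v_j^2$ are
linearly independent, $f\neq0$. Let $g_j$ be the same quadratic form in $u_j',v_j'$.
Then
\[
f''=2(q-\lambda_j)f+2g_j,\quad g_j'=(q-\lambda_j)f'.
\]
The first relation gives $g_1-g_2=(\lambda_1-\lambda_2)f$, and the second gives
$(g_1-g_2)'=(\lambda_2-\lambda_1)f'$. So $f$ and $g_1$ are constant. Then
$(q-\lambda_1)f=-g_1$ shows that $q$ is constant.

Now let $q_*=0$ on $(0,2\pi)$ and $q_*=-48$ on $(2\pi,4\pi)$. Since $1,16,49,64$ are
squares, the transfer matrices of $q_*$ at $z=1$ and $z=16$ equal $I_2$. By the
first step, there is a neighborhood $\cU$ of $I_2$ in $\SL_2(\bbR)$ such that every
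element of $\cU\times\cU$ is the pair of transfer matrices at $1$ and $16$ of a
potential in $L^2((0,4\pi))$.

Put $D_n=\diag(1,4\pi n)$. The matrix $D_n^{-1}FD_n$ has norm $O(n)$. By its singular
value decomposition, it is a product of $O(\ln n)$ elements of $\cU$, and hence of
$n-2$ elements if $n$ is large. Concatenating the corresponding potentials, with one
copy of $q_*$ added at each end, we obtain $Q$ on $(0,4\pi n)$ whose transfer matrix
equals $D_n^{-1}FD_n$ at $1$ and at $16$. Then $q_0(x)=(4\pi n)^2Q(4\pi nx)$ has
transfer matrix $F$ at $\lambda_1=(4\pi n)^2$ and at $\lambda_2=16\lambda_1$. It
takes different constant values near the two endpoints, so it is neither constant
nor symmetric.
\end{proof}

The second lemma uses the following theorem of P\"oschel and Trubowitz
\cite[Chs.\ 3--6]{PT87}. Let $\mu_n$, $n\ge1$, be the Dirichlet eigenvalues of $q$,
and let $\beta_n=\ln((-1)^nT_{q,22}(\mu_n))$. Then $q\mapsto((\mu_n),(\beta_n))$ is a
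bijection from $L^2((0,1))$ onto the set of pairs of real sequences such that
$(\mu_n)$ is strictly increasing, $(\mu_n-\pi^2n^2-\gamma)\in\ell^2$ for some
$\gamma\in\bbR$, and $(n\beta_n)\in\ell^2$.

\begin{lemma} \label{l5.2}
For each $q_0\in L^2((0,1))$ there is $\delta>0$ with the following property. If
$\|q-q_0\|_{L^2}<\delta$, and $\wti T$ is a real entire matrix function with
$\det(\wti T)=1$ and
\begin{equation} \label{5.3}
\|\wti T(z)-T_q(z)\|\le\delta(1+|\zeta|)^{-3}e^{|\Im\zeta|},\quad z\in\bbC,
\end{equation}
then $\wti T=T_{\wti q}$ for some $\wti q\in L^2((0,1))$.
\end{lemma}
\begin{proof}
For $\delta\le1$, $\wti T$ satisfies \eqref{5.1} with uniform constants. By
Rouch\'e's theorem there is $n_0$, independent of $\delta$, such that $\wti T_{12}$
has $n_0$ zeros in $|z|<\pi^2(n_0+1/2)^2$, one zero in each region
$|\zeta-\pi n|<\pi/2$, $n>n_0$, and no others. Call them $\wti\mu_n$. For $n>n_0$
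they are real by symmetry, and $\wti\mu_n^{1/2}=\pi n+O(1/n)$. Hence
$(-1)^n\wti T_{22}(\wti\mu_n)>0$ for $n>n_0$, if $n_0$ was chosen large. For small
$\delta$, the first $n_0$ zeros are close to the simple real zeros of $T_{q_0,12}$.
So they are also real and simple, and they satisfy the same sign condition.

Near $\zeta=\pi n$, Cauchy's estimates and \eqref{5.1} give
$\partial_\zeta T_{q,12}=\zeta^{-1}\cos(\zeta)+O(n^{-2})$ and
$\partial_\zeta T_{q,22}=O(1)$. Let $\mu_n$ be the Dirichlet eigenvalues of $q$.
Since $T_{q,12}(\wti\mu_n)=O(n^{-3})$, we obtain
$\wti\mu_n^{1/2}-\mu_n^{1/2}=O(n^{-2})$. Therefore
\[
\wti\mu_n-\mu_n=O(n^{-1}),\quad
\wti T_{22}(\wti\mu_n)-T_{q,22}(\mu_n)=O(n^{-2}).
\]
The theorem quoted above yields $\wti q\in L^2$ with Dirichlet eigenvalues
$\wti\mu_n$ and $T_{\wti q,22}(\wti\mu_n)=\wti T_{22}(\wti\mu_n)$.

The functions $T_{\wti q,12}$ and $\wti T_{12}$ have order $1/2$, the same zeros, and
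the same asymptotics, so they coincide. Both determinants equal one, so the $(1,1)$
entries also agree at all $\wti\mu_n$. Hence
$(T_{\wti q,jj}-\wti T_{jj})/\wti T_{12}$ is entire for $j=1,2$. By \eqref{5.1} it is
bounded on the circles $|\zeta|=\pi(n+1/2)$, and therefore constant. By \eqref{5.3},
$\wti T_{jj}/\wti T_{12}=T_{q,jj}/T_{q,12}+O(1/\ka)$. Thus \eqref{5.2}, applied to
$q$ and $\wti q$, shows that the constant is zero. The $(2,1)$ entries then agree
because the determinants do.
\end{proof}

In the classification that follows, spectra are counted with multiplicity.

\begin{theorem} \label{t5.3}
Let $\cF$ be a family of self-adjoint boundary conditions and $\cW=\cW(\cF)$. \\
$(i)$ If $\cF$ contains a Borg pair, its spectra determine $q\in L^1((0,1))$. \\
$(ii)$ If $\dim(\cW)\ge3$, the spectra determine $q\in L^1((0,1))$, unless
$\cW=\{C\,|\,C_{11}=C_{22}\}$. In that case they determine exactly the set
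$\{q,Rq\}$. \\
$(iii)$ In all other cases there are $q,\wti q\in L^2((0,1))$ with
$\wti q\notin\{q,Rq\}$ that have the same function $\Delta_{A,B}$, and hence the same
spectrum, for every member of $\cF$.
\end{theorem}
\begin{proof}
Item $(i)$ is the classical theorem of Borg and Levinson \cite{Bo46}, \cite{Le49}.

\smallskip
\noindent{\it Proof of item $(ii)$.} Let $C\ne0$ be real with $\det(C)\ge0$. By
\eqref{5.2},
\begin{equation} \label{5.4}
\tr(CT_q)/T_{q,12}=C_{12}\ka^2(1+o(1))+(C_{11}+C_{22})\ka+C_{21}+o(1).
\end{equation}
If $C_{12}=C_{11}+C_{22}=0$, then $\det(C)=-C_{11}^2$ forces $C_{11}=C_{22}=0$ and
$C_{21}\ne0$. Thus $\tr(CT_q)$ has a nonzero, exponentially growing leading term
that does not depend on $q$. By Hadamard's theorem, each spectrum therefore
determines the corresponding $\Delta_{A,B}$.

Suppose $q\ne\wti q$ have the same spectra, and write $T=T_q$, $\wti T=T_{\wti q}$.
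Then $\tr(C(\wti T-T))=0$ for all $C\in\cW$, while $\wti T\neq T$ by Lemma
\ref{l2.4}. Hence $\dim(\cW)=3$ and $\wti T=T+fZ$, where $f\not\equiv0$ is entire and
the real matrix $Z$ spans the annihilator of $\cW$. By \eqref{1.1},
\[
\tr(\adj(Z)T)+f\det(Z)=0.
\]
Now \eqref{5.4} with $C=\adj(Z)$ excludes $\det(Z)=0$. So
\[
\wti T=T-\tr(Z^{-1}T)Z=-\frac{ZT^{-1}Z}{\det(Z)}
=-\frac{Z\sigma_3T^R\sigma_3Z}{\det(Z)}.
\]
Lemma \ref{l2.4}\,$(ii)$ and \eqref{2.5} give $\wti q=Rq$. Then
$fZ=T^R-T=(T_{22}-T_{11})\sigma_3$, and so $\cW=\{C\,|\,C_{11}=C_{22}\}$. Conversely,
for this $\cW$ the potentials $q$ and $Rq$ have the same spectra.

\smallskip
\noindent{\it Proof of item $(iii)$.} Here $\dim(\cW)\le2$ and $\cF$ contains no Borg
pair. We first note that $\cW$ lies in a two-dimensional space containing a matrix
of positive determinant. This is clear if $\dim(\cW)\le1$ or if some member of $\cF$
is coupled. Otherwise $\cW$ is spanned by $x_1y_1^\top$ and $x_2y_2^\top$, where
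$x_1,x_2$ are independent and so are $y_1,y_2$. Then
$\det(x_1y_1^\top+tx_2y_2^\top)=t\det(x_1\ x_2)\det(y_1\ y_2)$ takes positive values.
Consequently,
\begin{equation} \label{5.5}
\cW\subseteq\bbR F^{-1}+\bbR XF^{-1}
\end{equation}
for some $F\in\SL_2(\bbR)$ and some real $X\ne0$ with $\tr(X)=0$.

Take $q_0,\lambda_1,\lambda_2$ from Lemma \ref{l5.1}. For $q$ near $q_0$ and small
real $\eps$, put
\[
P(z)=(z-\lambda_1)(z-\lambda_2),\quad g=PI_2-\eps X,\quad Y=F^{-1}T_q,
\]
and define
\begin{equation} \label{5.6}
\wti T=Fg^{-1}Yg=T_q+\eps Fg^{-1}[X,Y].
\end{equation}
Then $\det(\wti T)=1$. Since $g$ commutes with $X$, \eqref{5.5} shows that
\begin{equation} \label{5.7}
\tr(C\wti T)=\tr(CT_q),\quad C\in\cW.
\end{equation}
We shall choose $q=q_\eps$ so that $\wti T$ has no poles.

The space $\cE=\{Z\in\bbR^{2\times2}\,|\,\tr(Z)=\tr(XZ)=0\}$ is two-dimensional. It
is invariant under left multiplication by $X$, since $X^2=-\det(X)I_2$. The map
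$Z\mapsto[X,Z]$ takes values in $\cE$. On real traceless matrices its kernel is
$\bbR X$, so it maps these onto $\cE$.

Fix $\varrho>0$ so small that $\{z\,|\,|P(z)|<\varrho\}$ has two components
$O_j\ni\lambda_j$, with $P$ a conformal coordinate near each $\overline{O_j}$. Let
$2|\eps|\,\|X\|<\varrho$. Near $\overline{O_j}$, expand
$[X,Y]=\sum_{n\ge0}P^nZ_{j,n}$ with $Z_{j,n}\in\cE$, and set
\[
\Psi_j(q,\eps)=\frac1{2\pi i}\oint_{\partial O_j}g^{-1}[X,Y]\,P'\,dz
=\sum_{n\ge0}(\eps X)^nZ_{j,n}\in\cE.
\]
If $\Psi_j(q,\eps)=0$, then
$[X,Y]=\sum_{n\ge1}(P^nI_2-(\eps X)^n)Z_{j,n}$. Each term is divisible on the left by
$g$, and the series of quotients converges on $O_j$. So $g^{-1}[X,Y]$ is holomorphic
in $O_j$.

The map $\Psi=(\Psi_1,\Psi_2)$ is smooth, and
$\Psi_j(q,0)=[X,F^{-1}T_q(\lambda_j)]$. By Lemma \ref{l5.1}, $\Psi(q_0,0)=0$ and
$\partial_q\Psi(q_0,0)$ maps onto $\cE^2$. The implicit function theorem provides
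$q_\eps$ with $\Psi(q_\eps,\eps)=0$ and $q_\eps\to q_0$ in $L^2$ as $\eps\to0$. For
$q=q_\eps$, the function $\wti T$ is real entire.

Outside $O_1\cup O_2$ one has $\|g^{-1}\|\le2/|P|$. Together with \eqref{5.1},
\eqref{5.6}, and the maximum principle in $O_1$ and $O_2$, this gives
\[
\|\wti T(z)-T_{q_\eps}(z)\|\le K|\eps|(1+|\zeta|)^{-3}e^{|\Im\zeta|},\quad z\in\bbC,
\]
with $K$ independent of $\eps$. By Lemma \ref{l5.2}, $\wti T=T_{\wti q_\eps}$ for some
$\wti q_\eps\in L^2$ if $\eps$ is small. By \eqref{5.7}, $q_\eps$ and $\wti q_\eps$
have the same functions $\Delta_{A,B}$ for all members of $\cF$.

If $\eps\neq0$ and $\wti q_\eps=q_\eps$, then $[X,Y]\equiv0$, so $Y$ takes values in
$\bbC I_2+\bbC X$. This is impossible, because $T_{12},T_{11},T_{21}$ grow at
different rates and are therefore linearly independent. Finally,
$T_{\wti q_\eps}\to T_{q_0}$ and $T_{Rq_\eps}\to T_{Rq_0}\neq T_{q_0}$ pointwise as
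$\eps\to0$. Hence $\wti q_\eps\ne Rq_\eps$ for small $\eps$.
\end{proof}

\begin{corollary} \label{c5.4}
Let $p=r=1$ on $(0,1)$. Then the following hold: \\
$(i)$ The function $\det(\La_{A,B}^{A',B'}(\cdot))$ determines $q$ if and only if the
two boundary conditions form a Borg pair. The same is true for the spectral shift
function $\xi(\,\cdot\,;H_{A',B'},H_{A,B})$. \\
$(ii)$ A diagonal entry of $\La_\Theta$ determines $q$ if and only if the boundary
condition $\ga_\Theta u=0$ is separated. \\
In the negative cases, $q$ is not determined even up to reflection.
\end{corollary}
\begin{proof}
The spectra of a Borg pair are disjoint. They are therefore given by the zeros and
poles of $\det(\La)$, and also by the jumps of $\xi$. For any other pair,
Theorem \ref{t5.3}\,$(iii)$ applies. This proves $(i)$.

The separated case of $(ii)$ is \cite[Theorem 7.1]{CGNZ}. In general, replacing the
$j$th component of $\ga_\Theta$ by that of $\ga_\Theta^\perp$ gives another
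self-adjoint boundary condition (cf.\ \cite[Sect.\ 4]{CGNZ}). The boundary data map
for this pair has determinant $(\La_\Theta)_{jj}$. If $\ga_\Theta u=0$ is coupled,
the pair is not a Borg pair, and $(i)$ applies.
\end{proof}

Thus, for coupled conditions, the conjecture in \cite{CGNZ} holds for the matrix
$\La_\Theta$ but not for its individual diagonal entries.

Nonuniqueness was known for particular pairs of conditions. The Dirichlet--Neumann
pair is studied by Pierce \cite{Pi02} (see also Korotyaev \cite{Ko19}), and an
example with Robin conditions and measure potentials is given in
\cite[Sect.\ 9]{ZQC26}. For coupled conditions it is customary to supplement two
spectra by a sequence of signs or by further spectra; see Plaksina \cite{Pl88} and
the discussion in \cite{ASS12}. Formula \eqref{5.6} is a Darboux-type transformation
in the spirit of these changes of sign. Two points $\lambda_1,\lambda_2$ are used so
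that the perturbation decays fast enough to preserve \eqref{5.2}, and with it the
boundary conditions. We have not found a classification covering all pairs, or all
families, in the literature.

\appendix

\section{Local Uniqueness for Three Coefficients} \label{sA}

Consider a canonical system $y'=\zeta J\cH y$ on $[a,\infty)$, where $\cH\ge0$ is
real, locally integrable, and has nonintegrable trace. Its Weyl coefficient
$Q_\cH(\zeta)$, $\Im(\zeta)>0$, is defined by requiring that the solution with
$y(a)=(1,-Q_\cH(\zeta))^\top$ satisfy $\int y^*\cH y\,dx<\infty$. We use the following
special case of the main theorem of Langer and Woracek \cite{LW11}, which is a local
version of de Branges' uniqueness theorem, analogous to Simon's theorem \cite{Si99}
for Schr\"odinger operators.

\begin{theorem}[\cite{LW11}] \label{tA.1}
Let $\cH$ and $\wti\cH$ be positive definite a.e.\ on $(a,c)$ and $(\wti a,\wti c)$,
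respectively, with
\[
\int_a^c(\det\cH)^{1/2}dx=\int_{\wti a}^{\wti c}(\det\wti\cH)^{1/2}dx=t>0.
\]
Suppose $Q_\cH(is)-Q_{\wti\cH}(is)=O(e^{-(2t-\eps)s})$ as $s\to+\infty$, for every
$\eps>0$. Then $\cH=\eta'\,\wti\cH\circ\eta$ a.e.\ on $(a,c)$ for an increasing
bijection $\eta:[a,c)\to[\wti a,\wti c)$ that is locally absolutely continuous
together with its inverse.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{l2.3}]
Choose $z_0$ below the spectra of the Neumann realizations of $\tau$ and $\wti\tau$.
The solution of $\tau k=z_0k$ with $k(a)=1$, $k^{[1]}(a)=0$ has no zero in $[a,b]$.
Otherwise, cutting it off at its first zero would give a test function with Rayleigh
quotient $z_0$. The Liouville transform with this $k$ and $\eta(x)=x$ has left end
matrix $I_2$ and does not change $m_a$. By \eqref{2.4}, it achieves $q=z_0r$. In the
same way we arrange $\wti q=z_0\wti r$.

For $z=z_0+\zeta^2$, the vector $y=(u,-u^{[1]}/\zeta)^\top$ then solves the canonical
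system with $\cH=\diag(r,1/p)$ on $(a,b)$. Extend $\cH$ by $\diag(1,0)$ to
$(b,\infty)$. The integrability condition becomes $u(b)=0$, and hence
\[
Q_\cH(\zeta)=-m_a(z_0+\zeta^2)/\zeta.
\]
Since $(\det\cH)^{1/2}=(r/p)^{1/2}$ on $(a,b)$, Theorem \ref{tA.1} applies. It gives
$r=\eta'\,\wti r\circ\eta$ and $\wti p\circ\eta=\eta'p$ on $(a,c)$. Being monotone
and bounded, $\eta$ and $\eta^{-1}$ extend to absolutely continuous functions on the
closed intervals. As $q=z_0r$ and $\wti q=z_0\wti r$, the relations \eqref{2.4} hold
with $k=1$. Composing the three transforms proves the lemma.
\end{proof}

\end{document}
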